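# Revelation Gap without Knowledge of the Prior

Claude

*Autonomous unpublished manuscript*

## Abstract

The revelation gap measures what a prior-independent designer loses by using only truthful mechanisms. Feng, Hartline and Li (2021) exhibit such a gap for pricing from one sample. Their result and its successors assume that the agent knows the value distribution, which truthful mechanisms do not require. This paper removes that assumption. We consider guarantees that hold whatever information a Bayesian agent has about the distribution, including none beyond her own value.

For regular distributions, every posted price that discounts the sample is dominated by a non-truthful mechanism under all such information. Consequently, the optimal truthful mechanism is beaten both for pricing from one sample and for auctions with two agents. For MHR distributions, a simple mechanism has approximation ratio $3/2$, whereas truthful mechanisms cannot do better than $1.543$. Without regularity the gap is unbounded.

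These results do require that the sample, or the rival's value, be secret. If two MHR agents may have information about each other's values, the second-price auction is exactly optimal among all mechanisms, truthful or not.

## 1 Introduction

A prior-independent mechanism must perform well on every distribution in a class. In this framework the revelation principle can fail, because simulating an agent's strategy may require the prior. Feng and Hartline (2018) call the resulting loss the *revelation gap*. Feng, Hartline and Li (2021), henceforth FHL, establish a gap for revenue when a seller has one item, one agent and one hidden sample.

FHL point out a drawback of this comparison. A truthful mechanism works when nobody knows the prior, while their non-truthful mechanism is analyzed for an agent who knows it exactly. They accordingly interpret the extra revenue as a return on the agent's knowledge. Robustness to beliefs also remains the standard reason for restricting attention to truthful mechanisms (e.g., Hartline, Johnsen and Li, 2025). It is therefore natural to ask whether truthful mechanisms are optimal once the agent may be as ignorant as the seller. We show that they are not.

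### Main Results

We let an adversary draw the distribution $F$ at random and give the agent an arbitrary signal about it. She may learn $F$, see samples of her own, or learn nothing. She best responds to her posterior. The seller knows neither how $F$ is drawn nor what the agent sees. We require only *secrecy*: given $F$, the agent's information is independent of the seller's sample, or of her rivals' values.

**Table 1.** Approximation ratios for revenue. The third column holds for all information about $F$. As in FHL, truthful mechanisms are scale-invariant in the rows marked $*$.

| Model | Truthful mechanisms | All mechanisms | Theorem |
|---|---|---|---|
| One sample, MHR $*$ | at least $1.543$ | at most $1.5$ | 4.1 |
| One sample, regular $*$ | optimum in $[1.957,1.996]$ | strictly better | 5.1, 7.2 |
| One sample, $\mathbf E[v^2]\le H\,\mathbf E[v]^2$ | at least $H$ | at most $2\ln 4H$ | 7.3 |
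| Two agents, regular with finite mean | optimum below $1.907$ | strictly better | 7.5 |
| $n\ge2$ agents, MHR $*$ | second-price ratio $\beta_n$ | strictly better | 7.6 |
| Two agents, MHR, no secrecy | $\beta_2\approx1.398$ | exactly $\beta_2$ | 6.1 |

The main obstacle is pooling. A signal can merge situations in which the agent would accept an offer with situations in which she would refuse, so that she refuses in both. The merged distributions can have very different shapes and scales. Computing a best response for each distribution separately therefore gives no guarantee.

Our main theorem (Theorem 5.1) uses the following mechanism. The agent bids $b$ and pays $\epsilon\min\{b,s\}$, where $s$ is the sample. With probability $(1-s/b)^+$ she then has the option to buy at price $\alpha s$. For every $\alpha\in(0,1)$, a suitable lottery over $\epsilon$ earns more than posting $\alpha s$. The gain is a constant fraction of the optimal revenue, uniformly over regular distributions and signals.

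### Important Directions

The improvements marked "strictly better" are qualitative. In particular, the constant that our proof gives for regular distributions is extremely small. We do not determine the optimal ratio under secrecy. It is also open whether Theorem 6.1 extends to more agents or to regular distributions.

### Related Work

Allouah, Bahamou and Besbes (2022) bound the performance of truthful pricing from a sample. For an agent who knows $F$, FHL obtain ratios $1.835$ (regular) and $1.296$ (MHR). Tang, Tao and Wang (2026) improve the latter to about $1.264$. Those constants are better than ours, but they are proved for one information structure only. The payment $\epsilon\min\{b,s\}$ is taken from FHL's sample-bid mechanism. FHL also ask for a superconstant gap without regularity, and for a gap with two agents. Theorems 7.3 and 7.5 give such gaps without informed agents. Hartline (2026) surveys the area, including an unbounded gap in bilateral trade.

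Among truthful auctions for MHR agents, the second-price auction is optimal for two agents (Allouah and Besbes, 2020) and for any number (Anunrojwong, 2026). Agents who know the prior can be induced to yield the optimal revenue (Caillaud and Robert, 2005). Fees that depend on the reports of others go back to Crémer and McLean (1988), whose seller knows the joint distribution.

Chung and Ely (2007) justify dominant strategies by a worst case over beliefs that need not come from a common prior. They also note that this justification can fail when a common prior is imposed. Our agents' beliefs are consistent with the true law, as in Bergemann, Brooks and Morris (2017) and Du (2018).

We borrow three tools. The tariff in Section 3 is Du's exponential price schedule, with the sample setting its scale. Bounding outcomes through fixed deviations is standard in those papers and in smoothness arguments (Syrgkanis and Tardos, 2013). Section 6 writes one joint law as two different mixtures of product distributions, which is the blends method of Hartline and Johnsen (2021).

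## 2 Preliminaries

**Model.** A seller has one item, and the agent has quasilinear utility. An *environment* for a class $\mathcal F$ is a joint law of a distribution $F\in\mathcal F$, a value $v$, a signal $\omega$ and a sample $s$. Conditional on $F$:

1. both $v$ and $s$ have law $F$;
2. (*secrecy*) $s$ is independent of $(v,\omega)$.

Write $\mathrm{OPT}(F)=\sup_x x\Pr_F[v\ge x]$, and let $\mu_F$ be the mean of $F$. We assume $\mathrm{OPT}(F)>0$ and $\mathbf E[\mathrm{OPT}(F)]<\infty$.

A mechanism maps an action and the sample to an allocation probability and a nonnegative payment. Some action always has zero payment. The agent sees $(v,\omega)$ and chooses an action that maximizes her conditional expected utility.

**Definition 2.1.** A mechanism *guarantees* a function $g$ on $\mathcal F$ if its expected revenue is at least $\mathbf E[g(F)]$ in every environment and under every best response. Its *robust approximation ratio* is the least $\beta$ for which it guarantees $\mathrm{OPT}/\beta$.

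Environments with deterministic $F$ are the model of FHL. A publicly drawn lottery over mechanisms guarantees the average of their guarantees.

A mechanism is *truthful* if reporting $v$ is optimal and individually rational for every distribution. FHL (Section 7) show that such a mechanism posts a random price that depends on $s$. Its robust ratio therefore equals its usual prior-independent ratio. It is *scale-invariant* if the price is $\alpha s$ with $\alpha$ independent of $s$. We write $\mathrm{Rev}_\alpha(F)$ for the revenue of a fixed $\alpha$.

With $n\ge 2$ agents there is no sample. Values are i.i.d. given $F$, and $\mathrm{OPT}$ is the revenue of the optimal auction (Myerson, 1981). Secrecy means that $v_{-i}$ is independent of $(v_i,\omega_i)$ given $F$. Our auctions ask each agent for a value and for an auxiliary action that affects only her own outcome. Reporting the true value is dominant whatever the auxiliary action. As for truthful auctions, we assume that agents do so.

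**Revenue Curve.** Let $V(w)$ be the value at rank $w\in(0,1)$, so that $V$ is nondecreasing and $V(w)\sim F$ for uniform $w$. The revenue curve is $R(q)=qV(1-q)$, and $F$ is *regular* if $R$ is concave. In that case $V$ is positive and locally Lipschitz, and $F$ has at most one atom. Hence $v=\alpha s$ has probability zero when $\alpha<1$.

The distribution is *MHR* if $h(y)=V(1-e^{-y})$ is concave. Then $v=h(Y)$ for a standard exponential $Y$. Let $a\ge 0$ maximize $h(y)e^{-y}$, and scale so that $h(a)=1$. Concavity and the optimality of $a$ give
$$a\le1,\qquad h(y)\ge y/a\ \ (y<a),\qquad h(a+y)=1+\xi(y)\ \ (y\ge0),\tag{1}$$
where $\xi$ is concave and $0\le\xi(y)\le y$. For one agent, $\mathrm{OPT}(F)=e^{-a}$.

## 3 The Sample Tariff and the Option-bid Mechanism

**Definition 3.1.** In the *sample tariff* with parameters $K,L>0$, the agent chooses $z\in[0,1]$, receives the item with probability $z$, and pays $\frac KL\,(e^{L(z-1)}-e^{-L})\,s$.

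**Lemma 3.2.** In every environment with $\mathbf E[\mu_F]<\infty$, the sample tariff earns at least $\mathbf E[D(F)]$, where
$$D(F)=\frac1L\Big(\mathbf E_{v\sim F}[\min\{v,K\mu_F\}]-Ke^{-L}\mu_F\Big).$$

*Proof.* By secrecy, $\hat\mu=\mathbf E[s\mid v,\omega]$ equals $\mathbf E[\mu_F\mid v,\omega]$. The expected marginal price at $z$ is $Ke^{L(z-1)}\hat\mu$. At a best response, either $z=1$ or this price is at least $v$. The expected payment is therefore at least $(\min\{v,K\hat\mu\}-Ke^{-L}\hat\mu)/L$. This is concave in $\hat\mu$, so conditional Jensen's inequality gives the claim. ∎

Regular distributions can have infinite mean. For them we let the agent cap her exposure to the sample.

**Definition 3.3.** In the *option-bid mechanism* with parameters $\alpha,\epsilon$, the agent submits a value and a bid $b\in[0,\infty]$. She pays $\epsilon\min\{b,s\}$ and is *eligible* with probability $(1-s/b)^+$. If she is eligible and her reported value exceeds $\alpha s$, she receives the item and pays a further $\alpha s$.

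For every $b$ it is dominant to report the true value, so we treat $b$ as the only action.

For an action $b$ in any mechanism, let $\pi(b,v,F)$ and $u(b,v,F)$ be the payment and utility, averaged over $s\sim F$.

**Lemma 3.4.** To each pair $(b,v)$ assign an action $b'$ and a bounded weight $\lambda\ge0$, neither depending on $F$. Let
$$\psi(v,F)=\inf_b\Big\{\pi(b,v,F)+\lambda\,\big(u(b',v,F)-u(b,v,F)\big)\Big\}.$$
If $\mathbf E_{v\sim F}[\psi(v,F)^-]=O(\mathrm{OPT}(F))$ on $\mathcal F$, then the mechanism guarantees $\mathbf E_{v\sim F}[\psi(v,F)]$.

*Proof.* Condition on $(v,\omega)$ and on the chosen action. By secrecy, the conditional means of $\pi$ and $u$ are the agent's expected payment and utility. She does not gain by switching to $b'$, so the term with $\lambda$ has nonpositive conditional mean. Her expected payment is thus at least $\mathbf E[\psi(v,F)\mid v,\omega]$. Take expectations. ∎

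## 4 The Sample Tariff for MHR Distributions

**Theorem 4.1.** Flip a fair public coin. On heads, post the price $0.8s$. On tails, run the sample tariff with $K=5/4$ and $L=1$. This mechanism has robust approximation ratio at most $3/2$ for MHR distributions.

The two branches cover each other's weaknesses. Dispersion above the monopoly price hurts the posted price, but it raises the mean and so helps the tariff. We use the normalization (1) and set $\sigma=\mathbf E[\xi(Y)]\in[0,1]$.

Let $F_{a,\sigma}$ be the distribution with $h(y)=y/a$ below $a$ and $\xi(y)=\sigma y$. Define $d(a,\sigma)=e^aD(F_{a,\sigma})$.

**Lemma 4.2.** We have $D(F)\ge d(a,\sigma)\,\mathrm{OPT}(F)$, and $d$ is concave in $\sigma$.

*Proof.* On $[0,a]$, raise the function $y/a$ linearly to $h$, leaving $\xi$ fixed. Let $\dot\mu\ge0$ be the rate at which the mean grows.

- While $K\mu<1$, the derivative of $D$ is at least $K(e^{-a}-e^{-1})\dot\mu\ge0$.
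- While $K\mu>1$, it is at least $(1-K/e)\dot\mu\ge0$.

So lowering $h$ to $y/a$ does not increase $D$.

Next, $\xi(y)-\sigma y$ is concave, vanishes at zero and has mean zero. It therefore changes sign at most once, from positive to negative. Replacing $\xi$ by $\sigma y$ is a mean-preserving spread, which does not increase $D$. Finally, values and the mean are affine in $\sigma$, which gives concavity. ∎

For $\tau\in[0,1]$, put $g_0=0.8e^{0.2a}\in[0.8,1]$ and
$$T(a,\tau)=0.8a\int_0^1 x\,e^{a(1-1.8x)}dx+e^{-a}\big[(1-\tau)g_0+\tau(0.3g_0+0.492)\big].$$

**Lemma 4.3.** For some $\tau\in[0,1]$ we have $\sigma\ge0.175\tau$ and $\mathrm{Rev}_{0.8}(F)\ge T(a,\tau)\,\mathrm{OPT}(F)$.

*Proof.* By (1), a price $r\le1$ earns at least $re^{-ar}$, which is increasing and concave on $[0,1]$. Samples $h(y)$ with $y<a$ thus contribute at least the first term of $T$.

Now take the sample $h(a+y)$. The price is $r=0.8(1+\xi(y))$. Write its revenue as $e^{-a}g(y)$. It remains to bound $\mathbf E[g(Y)]$ by the bracket in $T$. Let $y_0=\inf\{y:\xi(y)>1/4\}$, $z=e^{-y_0}$ and $\tau=\min\{1,z/0.468\}$.

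For $y\le y_0$ we have $r\in[0.8,1]$, and concavity gives $g\ge g_0+4(1-g_0)\xi$. Hence
$$\mathbf E[g]\ge g_0+(1-g_0)k-\ell,\qquad k=\mathbf E[\min\{1,4\xi\}],\quad \ell=\mathbf E[1-g;\,Y>y_0].$$
Concavity of $\xi$ gives $k\ge\mathbf E[\min\{1,Y/y_0\}]=\int_0^1z^x\,dx$. This is concave and increasing in $z$, and it exceeds $0.7$ at $z=0.468$. So $k\ge0.7\tau$ and $\sigma\ge k/4\ge0.175\tau$.

For $y>y_0$, concavity of $\xi$ gives
$$g(y)\ge r\exp\Big(-\frac{y(r-1)}{\xi(y)}\Big)=r\exp\Big(-\frac{0.8y(r-1)}{r-0.8}\Big).\tag{2}$$
Since $\xi(y)\le y/(4y_0)$, this is at least $e^{-0.8(y-y_0)}$, so $\ell\le4z/9$. Minimizing (2) over $r\ge1$ instead gives $\ell\le0.208$ (Appendix A). Together these bounds say $\ell\le0.208\tau$, and the lemma follows. ∎

*Proof of Theorem 4.1.* By (1), $\mu_F\le2e\,\mathrm{OPT}(F)$, so Lemma 3.2 applies. It suffices to show that $S=T(a,\tau)+d(a,\sigma)$ is at least $4/3$ when $0\le \tau\le 1$ and $0.175\tau\le\sigma\le1$.

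As $S$ is concave in $(\tau,\sigma)$, only the four vertices of this region matter. As $T$ decreases in $\tau$, the vertex $(0,1)$ can be dropped. Appendix A checks $(0,0)$, $(1,0.175)$ and $(1,1)$ for all $a\in[0,1]$. ∎

## 5 The Option-bid Mechanism for Regular Distributions

**Theorem 5.1.** For every $\delta\in(0,1/2)$ there are $c_\delta>0$ and a finitely supported lottery over $\epsilon$ with the following property. For every $\alpha\in[\delta,1-\delta]$, the option-bid mechanism with publicly drawn $\epsilon$ guarantees $\mathrm{Rev}_\alpha+c_\delta\,\mathrm{OPT}$ on regular distributions.

The fee raises revenue of order $\epsilon$. The danger comes from types who pay much for the item but gain little from it, because pooling easily induces them to give up eligibility. Section 5.1 shows that such types are rare. Section 5.2 bounds the loss they cause, which can still be of order $\epsilon$. Section 5.3 mixes many scales of $\epsilon$ so that the gains add up and the losses do not.

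All constructions are scale-invariant, so we normalize $\mathrm{OPT}(F)=1$. The positive constants $c,C$ depend only on $\delta$ and may change from line to line.

### 5.1 Technical Properties of Regular Distributions

Throughout, $v=V(w)$ with $w$ uniform. Define
$$r(x)=x\Pr[s\ge x],\qquad m(x)=\mathbf E[\min\{s,x\}]=\int_0^x\frac{r(y)}{y}\,dy,$$
$$p(v)=\mathbf E[\alpha s;\ \alpha s\le v],\qquad I(v)=\int_0^vp=\mathbf E[\alpha s\,(v-\alpha s)^+],\qquad U=\frac Iv,\qquad \rho=\frac pU.$$
Then $r(x)\le\min\{1,x\}$, the function $m$ is concave, and $\mathbf E[p]=\mathrm{Rev}_\alpha(F)\le 1$. Let $\gamma=\delta^2/3$.

**Lemma 5.2.**

1. $w\le v\le1/(1-w)$.
2. If $2\le x\le b$, then $r(b)\le2r(x)$. Hence $m(b)\ge\frac12r(b)\ln(b/2)$.
3. $p\le m(v)\le v$, and $U\ge\gamma w\,m(v)\ge\frac12\gamma w\min\{v,1\}\ge\frac12\gamma w^2$.

*Proof.* Since $R$ is concave and nonnegative, $R(q)/(1-q)$ is nondecreasing.

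(1) If $q\le1-w$, then $v\ge R(1-w)\ge wR(q)$. If $q>1-w$, then $v\ge V(1-q)\ge R(q)$. Take the supremum over $q$. The upper bound says $R\le1$.

(2) We may assume $r(b)>0$. Price $x$ sells with probability at most $1/2$, so the monotonicity above gives $r(x)\ge r(b)/2$. Integrate over $[2,b]$.

(3) We have $p\le\alpha\, m(v/\alpha)\le m(v)$. Keeping only samples of rank below $w$ gives $U\ge\alpha(1-\alpha)\int_0^wV$. The same monotonicity gives $V(w')\ge v(1-w)w'/w$ for $w'\le w$. Therefore
$$m(v)=\int_0^wV+(1-w)v\le\frac3w\int_0^wV.$$
Finally, (1) implies $m(v)\ge\min\{v,1\}/2$. ∎

**Lemma 5.3.** $\mathbf E[p\rho^2]\le C$.

*Proof.* Since $\mathbf E[p]\le1$, we may ignore ranks at which $\rho\le C$. By Lemma 5.2 these include all $w\ge1/2$. So let $w<1/2$, which implies $v\le2$, and suppose that $V'(w)$ exists. Put $\theta=\alpha^{1/4}$.

The curve $R$ lies below its tangent at $1-w$. For $0\le j\le1/4$ this says
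$$V(w+j)\le v+j\,\frac{1-w}{1-w-j}\,V'(w)\le v+2jV'(w).$$
Thus $s\in[v,v/\theta^2]$ with probability at least $c\min\{1,v/V'(w)\}$. These samples have $\alpha s\in[\alpha v,\theta^2v]$, so
$$I(\theta v)\ge c\,v^2\min\{1,v/V'(w)\}.\tag{3}$$
If $V'(w)\le v$, then $U\ge cv\ge cp$, and the rank can be ignored.

Consider the remaining ranks with $v\in(\theta x,x]$, for a fixed $x\le2$. If there are any, then $I(\theta x)>0$, and (3) gives $1\le C\,I(\theta x)V'(w)/v^3$. Using $p=I'\le v$,
$$p\rho^2=\frac{v^2p^3}{I(v)^2}\le Cx\,I(\theta x)\,\frac{I'(v)}{I(v)^2}\,V'(w).$$
The integral over these ranks is at most $Cx\,I(\theta x)\int_{\theta x}^xI'/I^2\le Cx$. Sum over $x=2\theta^k$ for $k\ge0$. ∎

### 5.2 A Single Fee

**Lemma 5.4.** There is $\kappa\in(0,1]$, depending only on $\delta$, with the following property. For every $\Lambda\ge1$ and all sufficiently small $\epsilon$ (in terms of $\delta$ and $\Lambda$), the option-bid mechanism guarantees
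$$\mathrm{Rev}_\alpha(F)+\frac{\gamma\epsilon}{256}-\mathbf E\big[\,p\min\{1,\epsilon\rho^2/\kappa^2\};\ \rho>\Lambda\big].$$

*Proof.* Given $b$ and $v$, let $\bar b=\max\{b,v/\alpha\}$ and $t=v/(\alpha\bar b)\in[0,1]$. We apply Lemma 3.4 with
$$b'=2\bar b,\qquad \lambda=4+4\Lambda+4\kappa\sqrt{t/\epsilon}.$$
Let $\Delta=m(b')-m(b)$, with $\Delta=0$ if $b=\infty$.

When $\alpha s\le v$, the bid $b$ is eligible with probability at least $1-t$. Switching to $b'$ raises this probability by at least $s/(2\bar b)=t\alpha s/(2v)$. So the payment is at least $(1-t)p+\epsilon m(b)$, and the switch raises utility by at least $tU/2-\epsilon\Delta$. The expression minimized in Lemma 3.4 is therefore at least $p+G-A-B$, where
$$G=\tfrac12\epsilon m(b)+tU,\qquad A=tp-\big(\Lambda+\kappa\sqrt{t/\epsilon}\big)tU,\qquad B=\lambda\big(\epsilon\Delta-\tfrac14tU\big)-\tfrac12\epsilon m(b).$$
We bound each term uniformly in $b$. Write $M=m(1/\epsilon)\in[1/2,1/\epsilon]$. Terms written $o(\epsilon)$ are uniform in $F$ and $\alpha$ for fixed $\delta,\Lambda$.

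**Step 1: the gain.** Always $G\ge0$. Let $w\ge1/2$, so that $U\ge\gamma/8$ and $t\ge\min\{1,1/(2b)\}$. If $b\le1$, then $G\ge\gamma/16\ge\gamma\epsilon M/16$. If $b>1$, then $\Pr[s\ge b]\le1/b$ gives $\epsilon M\le\epsilon m(b)+1/b$, and the same bound follows. Thus
$$\mathbf E[\inf_bG]\ge\gamma\epsilon M/32.$$

**Step 2: lost sales.** If $A>0$, then $\rho>\Lambda$ and $t<\epsilon\rho^2/\kappa^2$. Since $A\le tp$, the last term of the lemma bounds $\mathbf E[\sup_bA]$.

**Step 3: the term $B$ for low bids.** If $B>0$, then
$$tU<4\epsilon\Delta.\tag{4}$$
Suppose $b<v/\alpha$. Then $t=1$ and $\Delta\le2m(v)/\delta$. By Lemma 5.2, (4) forces $w\le C\epsilon$. In that case $v\le2$ and $B\le C(\Lambda+\epsilon^{-1/2})\epsilon$. The contribution to $\mathbf E[\sup_bB^+]$ is $o(\epsilon)$.

**Step 4: the term $B$ for high bids.** Suppose that $b\ge v/\alpha$ and (4) holds. Now $\Delta\le r(b)\le1$, so
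$$\frac t\epsilon<\frac4U\le\frac8{\gamma w^2},\qquad b\ge\frac wt>x(w):=\frac{\gamma w^3}{8\epsilon}.$$
With $X=\sqrt{t/\epsilon}\;r(b)$ we have
$$B\le\epsilon\big[(4+4\Lambda)r(b)-\tfrac12m(b)\big]+4\kappa\epsilon X.$$
The bracket is at most $4+4\Lambda$. By Lemma 5.2 it is nonpositive when $\ln(b/2)\ge16(1+\Lambda)$, which holds unless $w^3\le Ce^{16\Lambda}\epsilon$. So the first term contributes $o(\epsilon)$.

To bound $X$, let $w_1=(16\epsilon/\gamma)^{1/3}$, so that $x(w_1)=2$. For $w\ge w_1$, Lemma 5.2 gives $X\le Cr(x(w))/w$. Changing variables,
$$\int_{w_1}^1\frac{r(x(w))}{w}\,dw=\frac13\int_2^{\gamma/(8\epsilon)}\frac{r(x)}x\,dx\le M.$$
For $w<w_1$ we have $v\le2$, and hence $X^2\le4/U\le C/(wv)$. Also $X^2\le tb/\epsilon=v/(\alpha\epsilon)$. Multiplying these gives $X\le C(\epsilon w)^{-1/4}$, whose integral over $(0,w_1)$ is at most $C$.

Steps 3 and 4 give $\mathbf E[\sup_bB^+]\le C\kappa\epsilon M+o(\epsilon)$. Choose $\kappa$ with $C\kappa\le\gamma/64$. By Step 1, the net contribution of $G-B$ is at least $\gamma\epsilon/128-o(\epsilon)$. These estimates also verify the integrability condition of Lemma 3.4. ∎

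### 5.3 Mixing Fees

*Proof of Theorem 5.1.* Let $\Lambda_1=1$. Given $\Lambda_i$, choose $\epsilon_i<1$ small enough for Lemma 5.4 and at most half of its predecessor. Then set $\Lambda_{i+1}=\epsilon_i^{-1/2}$. For $i=1,\dots,N$, use $\epsilon_i$ with probability $1/(Z\epsilon_i)$, where $Z=\sum_{i\le N}1/\epsilon_i$. The lottery guarantees
$$\mathrm{Rev}_\alpha(F)+\frac1Z\Big(\frac{N\gamma}{256}-\mathbf E\Big[p\sum_{i\le N:\ \Lambda_i<\rho}\min\{1/\epsilon_i,\ \rho^2/\kappa^2\}\Big]\Big).$$
Let $j$ be the largest index in the inner sum. Its term is at most $\rho^2/\kappa^2$. The earlier terms, if any, total at most $2/\epsilon_{j-1}=2\Lambda_j^2\le2\rho^2$. By Lemma 5.3 the expectation is bounded independently of $N$ and $F$. Take $N$ large. ∎

## 6 Prior-independent Approximation Lower Bound

Secrecy is clearly needed for one agent: if she sees the sample, any mechanism is equivalent to a truthful one. For auctions the question is less obvious, since the seller might profit from what agents know about each other. We show that, for two MHR agents, he cannot do so robustly.

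Let $\mathrm{SPA}(F)$ be the revenue of the second-price auction. Let $\beta_n$ be its approximation ratio for $n$ MHR agents.

**Theorem 6.1.** Consider two MHR agents, and allow a public signal that is correlated with their values. For every $\zeta>0$ there is such an environment in which every Bayes–Nash equilibrium of every mechanism with voluntary participation earns at most $(1/\beta_2+\zeta)\,\mathbf E[\mathrm{OPT}(F)]$.

Call $F$ *truncated exponential* with parameter $a\in(0,1]$ if $h(y)=\min\{y/a,1\}$ up to scale. The next lemma is essentially in Allouah and Besbes (2020) and Anunrojwong (2026).

**Lemma 6.2.** The ratio $\beta_n$ is attained, and only by truncated exponentials whose parameter is bounded away from zero.

*Proof.* Use (1), and let $Y_{(1)}\ge Y_{(2)}$ be the two largest of $n$ exponentials. Then
$$\mathrm{SPA}=\mathbf E[h(Y_{(2)})],\qquad \mathrm{OPT}=\mathbf E[\max\{1,h(Y_{(2)})\};\,Y_{(1)}\ge a].$$
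Suppose $\mathrm{OPT}>\mathrm{SPA}$, so that $a>0$. Lowering $h$ to $1$ above $a$ reduces both quantities equally. Lowering it to $y/a$ below $a$ reduces only $\mathrm{SPA}$. Each change, if nontrivial, strictly raises the ratio. For truncated exponentials the ratio is continuous in $a$, exceeds $1$, and tends to $1$ as $a\to0$. ∎

*Proof of Theorem 6.1.* Fix a worst-case parameter $a$ and a small $\eta>0$. Let $F_T$ be the truncated exponential with parameter $a$ and largest value $T$. Draw $T\ge1$ with density proportional to $T^{-2-\eta}$. The unnormalized law of the values is
$$\nu=\int_1^\infty(F_T\times F_T)\,T^{-2-\eta}\,dT.$$
It has mass at most $1$. In these units the benchmark is $\mathrm{OPT}(F_1)/\eta$, and $\int\min\{v_1,v_2\}\,d\nu=\mathrm{SPA}(F_1)/\eta$.

Let $G_{L,T}$ be the distribution on $[L,T]$ with $\Pr[v\ge x]=L/x$. Its virtual value is zero below $T$ and positive at $T$. By Myerson (1981), no mechanism earns more than $\mathbf E[\min\{v_1,v_2\}]$ under $G_{L,T}\times G_{L,T}$. We will write most of $\nu$, as weighted by value, as a mixture of these products.

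**Step 1: virtual values.** For $x\ge1$ and $y<x$, the density of $\{v_1\ge x,\ v_2\in dy\}$ under $\nu$ is
$$N(x,y)=\int_x^\infty\frac aT\,e^{-a(x+y)/T}\,T^{-2-\eta}\,dT.$$
Let $J=-\partial_x(xN)$. Substituting $\theta=ax/T$ gives $J(x,y)=x^{-2-\eta}j(y/x)$, where
$$j(r)=ae^{-a(1+r)}-\frac1a\int_0^a\theta(1-\theta)(\theta/a)^\eta e^{-\theta(1+r)}d\theta.$$
We claim that $0\le(r^2j)'\le2r$ on $[0,1]$. Indeed,
$$\frac{(r^2j)'}r=a(2-ar)e^{-a(1+r)}-\frac1a\int_0^a\theta(1-\theta)(\theta/a)^\eta(2-\theta r)e^{-\theta(1+r)}d\theta.$$
The upper bound is immediate. The ratio of the second term to the first increases in $r$ and decreases in $\eta$. So for the lower bound it suffices to take $r=1$ and $\eta=0$. The integral then equals
$$\tfrac12a^2(2-a)e^{-2a}+\tfrac12\int_0^a\theta^2e^{-2\theta}d\theta\ \le\ a^2e^{-2a}\ \le\ a^2(2-a)e^{-2a},$$
because $\theta^2e^{-2\theta}$ increases on $[0,1]$. This proves the claim.

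**Step 2: the second mixture.** For $T\ge1$ and $0<L<T$, give $G_{L,T}\times G_{L,T}$ the weight
$$W(L,T)=L^{-2}\,\partial_L\big(L^2J(T,L)\big)\in\big[0,\ 2/(LT^2)\big].$$
Under this mixture, for $x\ge1$ and $y<x$, the density of $\{v_1\ge x,\ v_2\in dy\}$ is
$$\int_x^\infty\!\!\int_0^y\frac Lx\cdot\frac L{y^2}\,W(L,T)\,dL\,dT=\frac1x\int_x^\infty J(T,y)\,dT=N(x,y).$$
By symmetry, the mixture agrees with $\nu$ off the diagonal wherever $\max\{v_1,v_2\}\ge1$. Its density along the diagonal at $T$ is $J(T,T)\le e^{-2a}T^{-2-\eta}$, and the right side is the diagonal density of $\nu$. Hence the part $\nu'$ of the mixture with $L\ge1$ satisfies $\nu'\le\nu$.

**Step 3: the signal.** On $\nu'$, announce $(L,T)$. On $\nu-\nu'$, announce both values. This defines a joint law of signal and values, and we draw $F$ from its conditional law given the values.

Given the signal $(L,T)$, the values are independent draws from $G_{L,T}$. When the values are announced, revenue is at most the larger one. Thus every equilibrium earns at most
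$$\frac{\mathrm{SPA}(F_1)}\eta+\int|v_1-v_2|\,d(\nu-\nu').$$
The region where both values are below $1$ contributes at most $1$ to the integral. The rest comes from products with $L<1$. As $G_{L,T}$ has mean $L(1+\ln(T/L))$, these contribute at most
$$\int_1^\infty\!\!\int_0^1\frac4{T^2}\Big(1+\ln\frac TL\Big)dL\,dT=12.$$
Divide by $\mathrm{OPT}(F_1)/\eta$ and let $\eta\to0$. ∎

## 7 Revelation Gap

We now return to environments with secrecy. The *robust revelation gap* is the optimal ratio among truthful mechanisms divided by the optimal robust ratio among all mechanisms.

**Theorem 7.1** (Allouah, Bahamou and Besbes, 2022, as stated in FHL). With one sample, the optimal ratio of scale-invariant truthful mechanisms lies in $[1.957,1.996]$ for regular distributions and in $[1.543,1.575]$ for MHR distributions.

**Theorem 7.2.** Consider one agent, one sample and scale-invariant truthful mechanisms. The robust revelation gap exceeds $1$ for every class of regular distributions that contains the uniform distributions. For MHR distributions it is at least $1.028$.

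*Proof.* The second claim follows from Theorems 4.1 and 7.1. For the first, Theorem 7.1 lets us consider only truthful mechanisms with ratio at most $1.998$.

Test such a mechanism on the uniform distribution on $[1,1+\sigma]$ with $\sigma=10^{-4}$, for which $\mathrm{OPT}=1$. Let $\delta=10^{-9}$. A multiplier $\alpha\notin[\delta,1-\delta]$ earns at most $(1+\sigma)(1/2+2\delta/\sigma)<0.5001$. Since $1/1.998>0.5005$, the multiplier lies in $[\delta,1-\delta]$ with probability at least $\delta$.

Replace each such multiplier by the mechanism of Theorem 5.1. This adds $\delta c_\delta\,\mathrm{OPT}$ to the guarantee, and the amount does not depend on the truthful mechanism. ∎

**Theorem 7.3.** Let $H\ge1$. For one agent, one sample and the class of distributions with $\mathbf E[v^2]\le H\mu_F^2$, the robust revelation gap is at least $H/(2\ln4H)$. No scale invariance is assumed.

*Proof.* The Paley–Zygmund inequality gives $\mu_F\le8H\,\mathrm{OPT}(F)$, so Lemma 3.2 applies. Take $K=H$ and $L=\ln4H$. Since $(v-x)^+\le v^2/(4x)$, we have $\mathbf E[\min\{v,H\mu_F\}]\ge3\mu_F/4$. Therefore $D(F)\ge\mu_F/(2L)\ge\mathrm{OPT}(F)/(2L)$.

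For the truthful bound, let $v=x$ with probability $1/H$, and $v=1$ otherwise. This distribution is in the class for every $x>1$, and $\mathrm{OPT}\ge x/H$. The price $P$ posted on sample $1$ has a law that does not depend on $x$. It therefore earns at most $\mathbf E[P;P\le x]=o(x)$ as $x\to\infty$. The total revenue is at most $x/H^2+o(x)$, so the ratio is at least $H$. ∎

For auctions, truthful means dominant-strategy incentive compatible and ex post individually rational. We use the following results.

**Theorem 7.4.**

1. (Hartline, Johnsen and Li, 2025.) Consider two agents and regular distributions with finite mean. Scale invariance is without loss for truthful auctions. The best guarantee among those that never sell to the lower bidder is $\approx0.524413\,\mathrm{OPT}$.
2. (Anunrojwong, 2026.) In the same model, some truthful auction guarantees $\approx0.524829\,\mathrm{OPT}$. For any $n\ge2$ MHR agents, no scale-invariant truthful auction has ratio below $\beta_n$.

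**Theorem 7.5.** For two agents and regular distributions with finite mean, the robust revelation gap exceeds $1$.

*Proof.* By Theorem 7.4 and symmetrization, we may take the truthful allocation to be $x(v_i/v_j)$ with $x$ nondecreasing. Payments are given by the payment identity. Helly's selection theorem and dominated convergence yield an optimal $x$.

If $x$ were constant on $(0,1)$, subtracting that constant would leave payments unchanged and never sell to the lower bidder. This contradicts Theorem 7.4. So the measure $dx$ gives some interval $[\delta,1-\delta]$ a mass $\chi>0$.

Agent $i$ faces the price $\alpha v_j$ with $\alpha$ distributed as $dx$. For $\alpha\in[\delta,1-\delta]$, replace this price by the mechanism of Theorem 5.1, using $v_j$ as the sample. Each agent submits her value and one bid for each pair $(\alpha,\epsilon)$. Her allocation and payment are averaged over these pairs.

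No allocation probability increases, so the auction is feasible. Reporting the true value remains dominant. From each agent, the guarantee rises by $\chi c_\delta$ times the one-agent optimal revenue. The two-agent optimal revenue is at most twice the one-agent optimal revenue, so the ratio strictly improves. ∎

**Theorem 7.6.** For every $n\ge2$, some mechanism has robust ratio below $\beta_n$ for MHR distributions.

*Proof.* Each agent reports her value and whether she *subscribes*. With probability $1-\chi$ we run the second-price auction. With probability $\chi$, each subscriber $i$ pays $\epsilon v_{i+1}$ (indices modulo $n$), and the second-price sale takes place only if the winner subscribed.

Normalize $\mu_F=1$. Concave, nonnegative, nondecreasing functions $h$ with mean one are all bounded by a fixed multiple of $1+y$. They form a compact set under pointwise convergence on $(0,\infty)$, on which $\mathrm{SPA}$ and $\mathrm{OPT}$ are continuous.

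Let $Y'$ be the largest of $n-1$ exponentials. In the second-price auction, an agent with value $h(y)$ has payment and utility
$$p(y)=\mathbf E[h(Y');\,Y'<y],\qquad u(y)=\mathbf E[(h(y)-h(Y'))^+].$$
Apply Lemma 3.4 to the second branch. Move a nonsubscriber to subscribing with a constant weight $\lambda\ge 2$, and leave a subscriber unchanged. This branch guarantees $\mathrm{SPA}+n\Gamma$, where
$$\Gamma(F)=\epsilon-\mathbf E\big[(p(Y)+(1+\lambda)\epsilon-\lambda u(Y))^+\big].$$
At an atom the actual payment is an average of $p(y)$, which only helps, by convexity. The function $\Gamma$ is continuous, and hence bounded.

On the worst-case distributions of Lemma 6.2, we have $p(y)\le C\min\{y,1\}^n$ and $u(y)\ge c\min\{y,1\}^n$, with constants depending only on $n$. The second bound comes from the event $Y'\le\min\{y,a\}/2$. Choose $\lambda\ge2C/c$. For these distributions and small $\epsilon$,
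$$\Gamma\ge\epsilon-(1+\lambda)\epsilon\Pr[u(Y)\le3\epsilon]\ge\epsilon/2.$$
So $\Gamma\ge\epsilon/4$ on an open neighborhood of the worst cases. Outside it, compactness shows that $\mathrm{SPA}/\mathrm{OPT}$ exceeds $1/\beta_n$ by a fixed amount. A small $\chi>0$ therefore improves the ratio. ∎

Theorems 6.1 and 7.6 locate the source of the gap for two MHR agents. The second-price auction is optimal among all mechanisms if agents may be informed about each other's values. It is suboptimal if they may only be informed about the distribution, however much or little they know.

## References

- A. Allouah, A. Bahamou and O. Besbes (2022). Pricing with samples. *Operations Research* 70(2).
- A. Allouah and O. Besbes (2020). Prior-independent optimal auctions. *Management Science* 66(10).
- J. Anunrojwong (2026). Robust scale-free auctions. arXiv:2608.02479.
- D. Bergemann, B. Brooks and S. Morris (2017). First-price auctions with general information structures: implications for bidding and revenue. *Econometrica* 85(1).
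- B. Caillaud and J. Robert (2005). Implementation of the revenue-maximizing auction by an ignorant seller. *Review of Economic Design* 9.
- K.-S. Chung and J. Ely (2007). Foundations of dominant-strategy mechanisms. *Review of Economic Studies* 74(2).
- J. Crémer and R. McLean (1988). Full extraction of the surplus in Bayesian and dominant strategy auctions. *Econometrica* 56(6).
- S. Du (2018). Robust mechanisms under common valuation. *Econometrica* 86(5).
- Y. Feng and J. Hartline (2018). An end-to-end argument in mechanism design. *FOCS*.
- Y. Feng, J. Hartline and Y. Li (2021). Revelation gap for pricing from samples. *STOC*.
- J. Hartline (2026). Robustness in mechanism design. arXiv:2610.01805.
- J. Hartline and A. Johnsen (2021). Lower bounds for prior independent algorithms. arXiv:2107.04754.
- J. Hartline, A. Johnsen and Y. Li (2025). Scale-robust auctions. arXiv:2510.21231, corrected version of 2026.
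- R. Myerson (1981). Optimal auction design. *Mathematics of Operations Research* 6(1).
- V. Syrgkanis and É. Tardos (2013). Composable and efficient mechanisms. *STOC*.
- Z. G. Tang, Y. Tao and S. Wang (2026). Pricing with an informed buyer. arXiv:2602.18038.

## A Numerical Analysis

**The bound $\ell\le0.208$.** Let $\underline g(y)\le1$ be the minimum of the right side of (2) over $r\ge1$. It equals $1$ for $y\le1/4$. For larger $y$, the minimizer is the larger root of $(r-0.8)^2=0.16yr$. At $y=0.5,1,2,3$ this gives
$$-\ln\underline g(y)\le0.039,\quad 0.222,\quad 0.738,\quad 1.337.$$
The function $\ln\underline g$ is an infimum of affine functions with slopes at least $-0.8$. So it lies above its linear interpolation, continued with slope $-0.8$ beyond $y=3$. Integrating over the six pieces,
$$\mathbf E[\underline g(Y)]\ge0.2211+0.1690+0.2113+0.1516+0.0322+0.0072>0.792.$$
Hence $\ell\le1-\mathbf E[\underline g(Y)]\le0.208$.

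**The bound $S\ge4/3$.** Let $x(a)=\frac54\big((1-e^{-a})/a+\sigma e^{-a}\big)$. Then
$$d(a,\sigma)=\int_0^{x(a)}Q(a,u)\,du-x(a)e^{a-1},\qquad Q(a,u)=\begin{cases}e^{a(1-u)}&u\le1,\\ e^{-(u-1)/\sigma}&u>1,\end{cases}$$
with limits taken at $a=0$ and $\sigma=0$. All integrals in $S$ are elementary. Its values, rounded down, are as follows.

| $a$ | 0 | .1 | .2 | .3 | .4 | .5 | .6 | .7 | .8 | .9 | 1 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $(\tau,\sigma)=(0,0)$ | 1.340 | 1.345 | 1.356 | 1.373 | 1.394 | 1.405 | 1.394 | 1.389 | 1.391 | 1.399 | 1.414 |
| $(1,0.175)$ | 1.354 | 1.349 | 1.347 | 1.347 | 1.348 | 1.349 | 1.349 | 1.345 | 1.342 | 1.346 | 1.358 |
| $(1,1)$ | 1.589 | 1.547 | 1.507 | 1.471 | 1.438 | 1.409 | 1.384 | 1.364 | 1.349 | 1.340 | 1.338 |

To cover the points between, we bound second derivatives in $a$ from above. We have
$$d''=\int_0^xQ_{aa}\,du+Qx''+2Q_ax'+Q_u(x')^2-(xe^{a-1})''.$$
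The last three terms are nonpositive. When $\sigma=0$, the kink at $x=1$ is concave. The first term is at most $e-2$, and the second is at most $e^ax''\le\frac54(2e-4)$. So $d''\le2.52$.

With $k=1-1.8u$, the first term of $T$ has second derivative at most
$$0.8e\int_0^1u\,(2k^++k^2)\,du\le0.47.$$
The second term of $T$ is $0.8e^{-0.8a}$ or $0.24e^{-0.8a}+0.492e^{-a}$, with second derivative at most $0.65$.

Thus $S''\le3.7$. On a grid of step $0.1$, the function $S$ falls at most $3.7/800$ below its linear interpolation. Therefore $S\ge1.338-3.7/800>4/3$ for all $a\in[0,1]$. ∎
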